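# The minimal proportion of derangements in a finite simple group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite simple transitive permutation group and let $\delta(G)$ be the proportion of its elements that have no fixed point. A theorem of Fulman and Guralnick bounds $\delta(G)$ below by an undetermined absolute constant. We prove that $\delta(G)\geqslant 89/325$ for every such group, with no restriction on its order or its point stabilisers. The Tits group attains the bound. This answers a question of Boston et al. from 1993 and confirms a prediction of Burness and Fusari.

## 1. Introduction

Let $G\leqslant{\rm Sym}(\Omega)$ be a finite transitive group with $|\Omega|\geqslant2$ and point stabiliser $H$. A *derangement* is an element that fixes no point, and we write $\delta(G)=\delta(G,H)$ for the proportion of derangements in $G$. Jordan proved that $\delta(G)>0$, and Cameron and Cohen [CC] that $\delta(G)\geqslant1/|\Omega|$. The groups ${\rm AGL}_1(q)$ show that nothing better holds in general. See [Se] for applications.

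Simple groups (always non-abelian in this paper) behave differently. In 1993, Boston et al. [Bo, Section 7] asked for the minimum of $\delta(G)$ over all simple transitive groups. The weaker assertion that $\delta(G)$ is bounded away from zero became known as the Boston–Shalev conjecture. Fulman and Guralnick proved it in a series of four papers ending with [FG]. They obtain $\delta(G)\geqslant0.016$ once $|G|$ exceeds an unspecified bound, so their work gives no numerical constant valid for all simple groups.

Burness and Fusari established the following explicit bounds (see Theorem 4.1, Propositions 2.2 and 2.7, and Lemma 2.3 in [BF]).

**Theorem 1** (Burness & Fusari). *Let $G$ be a finite simple primitive group with point stabiliser $H$.*

(i) *If $H$ is soluble, then $\delta(G)\geqslant89/325$, with equality if and only if $G={}^2F_4(2)'$ and $H=2^2.[2^8].S_3$.*

(ii) *If $G$ is sporadic, then $\delta(G)\geqslant2197/7425$.*

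(iii) *If $G=A_n$ and $H$ is intransitive on $\{1,\dots,n\}$, then $\delta(G)\geqslant1/3$.*

They suggested that $89/325$ is the true minimum over all simple groups. The problem is listed as open in Harper's recent survey [Ha, Section 2]. We solve it here.

**Theorem A.** *Let $G$ be a finite simple transitive permutation group with point stabiliser $H$. Then*
$$\delta(G)\geqslant\frac{89}{325}.$$
*Equality is possible only for $G={}^2F_4(2)'$. If $G$ is primitive, then it holds if and only if $G={}^2F_4(2)'$ and $H=2^2.[2^8].S_3$.*

Enlarging $H$ cannot increase $\delta(G,H)$, and $89/325=0.27384\ldots$. So Theorem A follows from Theorem 1(i) and the next result.

**Theorem B.** *If $H$ is an insoluble maximal subgroup of a finite simple group $G$, then $\delta(G,H)\geqslant0.274$.*

**Corollary C.** *If $N$ is the socle of a finite primitive permutation group of degree at least $2$, then $\delta(N)\geqslant89/325$.*

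**Remark 2.**

(a) The proof uses the classification of finite simple groups, results on their maximal subgroups, and Theorem 1. It does not use the Fulman–Guralnick theorem, so it gives a new proof of the Boston–Shalev conjecture. No machine computation is used beyond that in the cited results.

(b) Suppose $f\in\mathbb Z[X]$ is irreducible with simple Galois group. By Theorem A and the Chebotarev density theorem, the primes modulo which $f$ has no root have density at least $89/325$.

(c) As in the work of Fulman and Guralnick, we compare a group of Lie type with its Weyl group. To avoid error terms over small fields, we use the exact distribution of the semisimple part of a random element (Lemma 2.2). Most subspace actions then yield to a recursion modelled on Dixon's for symmetric groups [Di].

(d) The key point for irreducible subgroups is that it suffices to count elements that *commute* with a derangement. In a classical group of dimension at least $6$, more than $54.8\%$ of the elements commute with a nontrivial element having an eigenspace of codimension at most $2$. This deals with almost all non-geometric subgroups at once, without any bound on their orders.

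**Notation.** We set $c=0.274$ and call $(G,H)$, or just $H$, *good* if $\delta(G,H)\geqslant c$. Our notation for simple groups and for the types of their subgroups follows [KL]. Groups of Lie type are defined over $\mathbb F_q$, where $q=p^f$ with $p$ prime, and $d=(2,q-1)$. We write $\mu_k$ for the group of $k$-th roots of unity in $\overline{\mathbb F}_q$, and $\Phi_e$ for the $e$-th cyclotomic polynomial at $q$. In a classical group, $P_k$ is the stabiliser of a totally singular $k$-space.

**Organisation.** Section 2 contains the general tools and a table of small cases. Theorem B holds for sporadic groups by Theorem 1(ii). It is proved for alternating, classical and exceptional groups in Sections 3, 4 and 5. Corollary C is deduced in Section 6.

## 2. Preliminaries

### 2.1. Fixed points

If some power of $g$ is a derangement, then so is $g$. The next lemma is an elementary consequence of the orbit-counting lemma.

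**Lemma 2.1.** *Let $G$ be transitive with point stabiliser $H$.*

(i) *If $u$ is the proportion of elements of $H$ with exactly one fixed point, then $\delta(G)\geqslant(1-u)/2$.*

(ii) *If a proportion $\pi$ of the elements of $G$ commute with a derangement, then $\delta(G)\geqslant\pi/2$.*

(iii) *If these derangements can be chosen of odd order, then $\delta(G)\geqslant2\pi/3$.*

*Proof.* Let $F$ be the number of fixed points of a random element. Since $\mathbb E(F)=1$, we have $\delta(G)=\mathbb E(\max\{F-1,0\})$. Suppose that with probability at least $\pi$, either $F=0$ or $F\geqslant s$. Then $\delta(G)\geqslant(s-1)(\pi-\delta(G))$, so $\delta(G)\geqslant(1-1/s)\pi$.

For (i), note that $\mathbb P(F=1)=u$ and take $s=2$. If a derangement $x$ commutes with $g$, then the fixed set of $g$ is a union of nontrivial $\langle x\rangle$-orbits. So we may take $s=2$ in (ii) and $s=3$ in (iii). ∎

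### 2.2. Maximal tori

Let $\bar G$ be a connected reductive group with Steinberg endomorphism $\sigma$ and Weyl group $W$. The classes of maximal tori $T_w$ of $\bar G_\sigma$ correspond to the $\sigma$-classes of $W$. The *weight* of $T_w$ is the proportion of $W$ lying in the $\sigma$-class of $w$.

Let $N\leqslant\bar G_\sigma$ be the image of the group of $\sigma$-fixed points in the simply connected cover of $[\bar G,\bar G]$. The following counting method goes back to Lehrer [Le] and to Isaacs, Kantor and Spaltenstein [IKS]; see also [NP2].

**Lemma 2.2.** *Let $X$ be a coset of $N$ in $\bar G_\sigma$. Choose $w\in W$ uniformly, and then choose $t\in T_w\cap X$ uniformly. Up to $\bar G_\sigma$-conjugacy, $t$ has the same distribution as the semisimple part of a uniformly random element of $X$.*

*Proof.* The group $N$ contains all unipotent elements of $\bar G_\sigma$, and $\bar G_\sigma=NT_w$ for every $w$. Let $s\in X$ be semisimple. Apply Steinberg's theorems [Ca2, 3.4.1, 6.6.1] to $C_{\bar G}(s)^\circ$. They show that the number of elements with semisimple part $s$ equals the number of $\sigma$-stable maximal tori containing $s$.

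We may therefore choose uniformly a pair $(\bar T,t)$, with $\bar T$ a $\sigma$-stable maximal torus and $t\in\bar T_\sigma\cap X$. If $T_w$ has weight $\omega$, there are $\omega|\bar G_\sigma:T_w|$ tori of this type, and they account for $\omega|X|$ pairs. ∎

We also use the fact that $\bar G_\sigma$ has exactly
$$|\bar G_\sigma|\big/\big(q^{\ell}\,|(Z(\bar G)^\circ)_\sigma|\big)\tag{1}$$
regular unipotent elements, where $\ell$ is the semisimple rank [Ca2, 5.1.9].

### 2.3. Primitive prime divisors

For $e\geqslant3$, a *primitive prime divisor* (ppd) of $q^e-1$ is a prime $r$ modulo which $q$ has order $e$. Thus $r\equiv1\pmod e$. Let $\Phi_e^*$ be the largest divisor of $q^e-1$ composed of such primes. The following is [GM, Lemma 2.1], which combines results of Zsigmondy and Hering.

**Lemma 2.3.** *Let $e\geqslant3$.*

(i) *If $\Phi_e^*=1$, then $(q,e)=(2,6)$.*

(ii) *If $\Phi_e^*=e+1$, then $(q,e)$ is one of $(2,4)$, $(2,10)$, $(2,12)$, $(2,18)$, $(3,4)$, $(3,6)$, $(5,6)$.*

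(iii) *If $\Phi_e^*=2e+1$, then $(q,e)$ is one of $(2,3)$, $(2,8)$, $(2,20)$, $(4,3)$, $(4,6)$.*

For $(q,e)\ne(2,6)$, we fix a ppd $r_e$ and let $\rho_e$ be the $r_e$-part of $q^e-1$. Unless stated otherwise, we choose $r_e$ so that $\rho_e$ is as large as possible. When $H$ is a subfield subgroup, we instead take $r_e$ to be a ppd of $p^{fe}-1$.

### 2.4. Some small groups

**Lemma 2.4.** *Every pair $(G,H)$ in Table 1 is good.*

| $G$ | $H$ | Derangements | Lower bound on $\delta(G,H)$ |
|---|---|---|---|
| $A_7$ | ${\rm L}_3(2)$ | 5, 6 | $1/5+1/12$ |
| $A_9$ | ${\rm L}_2(8).3$ | 5, 12 | $1/5+1/12$ |
| ${\rm L}_3(4)$ | ${\rm L}_3(2)$ | 5 | $2/5$ |
| ${\rm L}_4(4)$ | ${\rm L}_4(2)$ | 9, 17 | $2/9+4/17$ |
| ${\rm L}_n(4)$, $n=5,6$ | ${\rm L}_n(2)$ | 11, 17 | $2/11+4/17$ |
| ${\rm U}_3(3)$ | ${\rm L}_2(7)$ | 8, 12 | $1/4+1/6$ |
| ${\rm U}_3(5)$ | $A_7$ | 8, 10 | $1/4+1/10$ |
| ${\rm U}_4(2)$ | $P_2$, $S_6$ | 9, 12 | $2/9+1/6$ |
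| ${\rm U}_4(3)$ | ${\rm L}_3(4)$, $A_7$ | 8, 9, 12 | $1/8+4/27+1/12$ |
| ${\rm U}_4(5)$ | $A_7$ | 9, 13 | $2/9+3/13$ |
| ${\rm U}_5(2)$ | $P_2$ | 9, 11 | $2/9+2/11$ |
| | ${\rm L}_2(11)$ | 9, 15 | $2/9+2/15$ |
| | $3^4{:}S_5$ | 11, (a) | $2/11+5/36$ |
| ${\rm U}_6(2)$ | $P_3$, ${\rm L}_3(4).2$, ${\rm Sp}_6(2)$ | 11, 18 | $2/11+1/9$ |
| | ${\rm M}_{22}$ | 9, 10, 15 | $5/27+1/10+1/15$ |
| | ${\rm U}_4(3).2$ | 11, 15, (b) | $2/11+1/15+1/32$ |
| ${\rm Sp}_6(2)$ | $P_3$, $G_2(2)$ | 5, 9 | $1/5+1/9$ |
| ${\rm Sp}_8(2)$ | $S_6\wr S_2$, ${\rm Sp}_4(4).2$ | 7, 9, 24 | $1/7+1/9+1/24$ |
| | $S_{10}$ | 17, 18, 24, (c) | $2/17+1/18+1/24+1/15$ |
| $\Omega_7(3)$ | ${\rm Sp}_6(2)$ | 13, 14, 20 | $2/13+1/14+1/20$ |
| | $2^6{:}A_7$ | 13, 15, 18 | $2/13+1/15+7/108$ |
| | $S_9$ | 13, 18, (d) | $2/13+7/108+1/16$ |
| $\Omega_8^-(2)$ | ${\rm L}_2(16).2$ | 7, 9, 30 | $1/7+1/9+1/15$ |
| $\Omega_8^+(2)$ | $(A_5\times A_5).2^2$ | 7, 8, 9 | $1/7+1/16+1/9$ |
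| | $A_9$ | 8, (e) | $1/16+6/25$ |
| ${\rm P}\Omega_8^+(3)$ | $\Omega_8^+(2)$ | 13, 20 | $2/13+3/20$ |
| $G_2(3)$ | ${\rm L}_2(8).3$, ${\rm L}_2(13)$ | 8, 12 | $1/4+1/6$ |
| | $2^3.{\rm L}_3(2)$ | 12, 13 | $1/6+2/13$ |
| | ${\rm L}_3(3).2$ | 7, 9, (f) | $1/7+1/9+1/36$ |
| | ${\rm U}_3(3).2$ | 13, 9, (f) | $2/13+1/9+1/36$ |
| $G_2(4)$ | $G_2(2)$, ${\rm L}_2(13)$ | 5 | $2/5$ |
| | ${\rm J}_2$ | 13, (g) | $2/13+2/15$ |
| $G_2(5)$ | $G_2(2)$, $2^3.{\rm L}_3(2)$ | 24, 31 | $1/6+5/31$ |
| ${}^3D_4(2)$ | $2^{1+8}{:}{\rm L}_2(8)$, $G_2(2)$ | 13, 21 | $3/13+1/7$ |
| | $S_3\times{\rm L}_2(8)$ | 13, 28 | $3/13+3/28$ |
| | $(7\times{\rm L}_3(2)).2$ | 13, 9 | $3/13+2/9$ |
| ${}^2F_4(2)'$ | ${\rm L}_3(3).2$, ${\rm L}_2(25)$ | 10, 16 | $1/10+1/4$ |
| | $A_6.2^2$ | 13, 16 | $2/13+1/4$ |

*Table 1. The pairs in Lemma 2.4*

*Proof.* An integer $k$ in the third column means that $H$ has no element of order $k$. It stands for the set of elements of $G$ whose order is divisible by $k$. The sets in each row are disjoint, and the last column gives lower bounds for their proportions, in the same order. These bounds follow from Lemma 2.2 and (1), or from the centraliser orders in [At]. The lettered entries are as follows.

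(a) The unipotent elements of $H$ are conjugate to permutation matrices, so they have no Jordan block of size $3$. Consider the elements $J_3(\alpha)\oplus B$ of $G$, where $\alpha\in\mu_3$ is not an eigenvalue of $B\in{\rm SU}_2(2)$. They have proportion $\frac1{12}(\frac13+\frac23+\frac23)=5/36$.

(b) $G$ has three classes of regular unipotent elements, each of order $8$ and proportion $1/32$. There are only two classes of elements of order $8$ in $H$.

(c) No element of $H$ has an eigenvalue of order $15$. Such elements have proportion $1/15$ in $G$.

(d) $G$ has two classes of elements of order $8$, each of proportion $1/16$, and $H$ has one.

(e) $G$ has three classes of elements of order $5$, and $H$ has one. The elements with a power in a given one of these classes have proportion $3/25$.

(f) $G$ has four classes of elements of order $6$, each of proportion at least $1/72$, and $H$ has two.

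(g) $G$ has four classes of elements of order $15$, each of proportion $1/15$, and $H$ has two. ∎

## 3. Alternating groups

**Proposition 3.1.** *Theorem B holds for $G=A_n$.*

*Proof.* By Theorem 1(iii), we may assume $H$ is transitive on $\{1,\dots,n\}$. There are four cases with $n\leqslant9$, and two of them are in Table 1. The subgroup ${\rm L}_2(5)<A_6$ is the image of $A_5$ under an automorphism. The subgroup ${\rm AGL}_3(2)<A_8\cong{\rm L}_4(2)$ is parabolic and is covered by Proposition 4.4. So assume $n\geqslant10$.

Suppose $H$ is primitive. By Jordan's theorem [Wi, Theorem 13.9], all $3$-, $5$- and $7$-cycles are derangements on $G/H$. Let $Y$ be the number of cycles of these lengths in a random element of $G$. Then $\mathbb E(Y)=\frac13+\frac15+\frac17>0.676$.

In $S_n$, a pair of lengths $k,l$ with $k+l\leqslant n$ contributes $1/(kl)$ to $\mathbb E\binom Y2$, or half of this if $k=l$. In $A_n$ the contribution is the same, except that it doubles when $k+l\in\{n-1,n\}$. The total is largest for $n=10,11$, where it is
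$$\tfrac1{18}+\tfrac1{15}+\tfrac2{21}+\tfrac1{25}<0.258.$$
Hence $\mathbb P(Y>0)>0.418$. An element commutes with each of its cycles, so Lemma 2.1(iii) gives $\delta(G)>0.278$.

Now suppose $\Omega$ is the set of partitions into $b$ blocks of size $a$. Since $H$ is insoluble, $\max\{a,b\}\geqslant5$.

If $a=2$, then every permutation with exactly one fixed point is a derangement on $\Omega$. These have proportion at least $1/3$, by Theorem 1(iii) for $A_{n-1}$.

If $b=2$, then every element with a cycle of odd length $l>a$ is a derangement. By convexity, these have proportion
$$\frac1{2a-1}+\sum_{a<l<2a,\ l\text{ odd}}\frac1l\ \geqslant\ \frac1{2a-1}+\frac{a-1}{3a+1}\ >\ \frac13.$$

Finally, let $a,b\geqslant3$. Suppose $h\in H$ cyclically permutes $k\geqslant2$ blocks whose union contains at least two cycles of $h$. Each of these cycles commutes with $h$ and does not preserve the partition, so $h$ fixes a second partition.

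Given the action of $h$ on the blocks, the union of a given cycle of blocks is a single cycle of $h$ with probability $1/a$. The exception is when $h$ is transitive on the blocks, where the probability is at most $2/a$. Thus in Lemma 2.1(i),
$$u\leqslant\frac1{b!}+\frac1a\Big(1+\frac1b\Big)\leqslant\frac{13}{30},$$
and $\delta(G)\geqslant17/60$. ∎

## 4. Classical groups

We may assume $G$ is ${\rm L}_n(q)$ with $n\geqslant2$, ${\rm U}_n(q)$ with $n\geqslant3$, ${\rm PSp}_n(q)$ with $n\geqslant4$, or ${\rm P}\Omega^\varepsilon_n(q)$ with $n\geqslant7$. We call these cases **L**, **U**, **S** and **O**, and we work in the corresponding matrix group on the natural module $V$. Put $m=n$ in cases **L** and **U**, and $m=\lfloor n/2\rfloor$ otherwise.

By Aschbacher's theorem, a maximal subgroup is either geometric, lying in one of the collections $\mathcal C_1,\dots,\mathcal C_8$, or it lies in the collection $\mathcal S$ of almost simple irreducible subgroups [KL, BHR]. Automorphisms of $G$ preserve $\delta(G,H)$. So for ${\rm P}\Omega_8^+(q)$ we work up to triality, using [BHR, Table 8.50], and we regard triality images of geometric subgroups as geometric.

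### 4.1. Random semisimple elements

Lemma 2.2 takes the following concrete form. Choose a uniformly random permutation in $S_m$ and label its cycles independently.

- In cases **L** ($\varepsilon=1$) and **U** ($\varepsilon=-1$), a $j$-cycle receives a uniform label $\alpha\in\mu_{q^j-\varepsilon^j}$. It contributes the eigenvalues $\alpha^{(\varepsilon q)^i}$ for $0\leqslant i<j$. Its *invariant* is their product, and its *degree* is the number of distinct eigenvalues among them.
- In cases **S** and **O**, a $j$-cycle receives a uniform sign $\pm$ and then a uniform label $\alpha\in\mu_{q^j\mp1}$. It contributes the eigenvalues $\alpha^{q^i}$ and $\alpha^{-q^i}$ for $0\leqslant i<j$. Its *invariant* is its sign, together with the quadratic character of $\alpha$ in $\mu_{q^j\mp1}$ if $q$ is odd. Its *degree* is that of $\alpha+\alpha^{-1}$ over $\mathbb F_q$.

Each invariant is uniformly distributed in a finite abelian group that does not depend on $j$. A *sample of size $m$* is obtained by conditioning the product of the invariants to take a given value. All estimates below hold for every such value.

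The eigenvalues of the random element $t$ of Lemma 2.2 are those of a sample, or of a mixture of samples. The conditioning records the determinant, the type of the quadratic form and the spinor norm, as appropriate. In odd-dimensional orthogonal groups there is one further eigenvalue $1$.

The conditioning does not affect the permutation, or the labels on any proper subset of the cycles. In particular, the *first cycle*, meaning the one containing $1$, has length $j$ uniform in $\{1,\dots,m\}$. If $j<m$, its label is unconditioned, and given this label the other cycles form a sample of size $m-j$.

Replace each $j$-cycle of degree $l$ by $j/l$ parts equal to $l$. This gives a partition $\lambda$ of $m$. By considering eigenvalues, we see that $k$ is a sum of parts of $\lambda$ whenever $t$ stabilises one of the following:

- a $k$-space, in case **L**;
- a non-degenerate $k$-space or a totally singular $k/2$-space, in case **U**;
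- a non-degenerate $2k$-space or a totally singular $k$-space, in cases **S** and **O**.

Given a property of labels, let $\eta_j$ be the probability that an unconditioned $j$-cycle has it. Let $\eta_j^*\geqslant\eta_j$ be the largest such probability conditional on the invariant.

These numbers are easy to compute. In cases **L** and **U**, the labels of degree dividing $l$ form the subgroup $\mu_{q^l-\varepsilon^l}$, and conditioning multiplies its probability by at most $(j/l,q-\varepsilon)$. In cases **S** and **O**, they are the labels in $\mu_{q^l-1}\cup\mu_{q^l+1}$. Once the sign is fixed, conditioning multiplies their probability by at most $d$. All the bounds on $\eta_j$ and $\eta_j^*$ below come from these observations.

### 4.2. Subspace actions

**Lemma 4.1.** *If $2\leqslant k\leqslant m-2$, then with probability at least $c$ the integer $k$ is not a sum of parts of $\lambda$.*

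*Proof.* We use induction on $m$, and by symmetry we may assume $k\leqslant m/2$. Let $\eta_j$ refer to having degree at most $k$.

Suppose the first cycle has length $j$ and degree greater than $k$. Then its parts cannot be used. The other cycles fail to produce $k$ with probability $1$ if $m-j<k$, and with probability at least $c$ if $m-j\geqslant k+2$. So it suffices to show that
$$E:=\eta_m^*+\sum_{j=m-k+1}^{m-1}\eta_j+c\sum_{j=k+1}^{m-k-2}\eta_j\ \leqslant\ k-c\min\{m,2k+2\}.\tag{2}$$

For $k=2$ we have
$$\eta_3\leqslant\tfrac13,\quad\eta_4\leqslant0.27,\quad\eta_4^*\leqslant\tfrac7{15},\quad\eta_5^*\leqslant\tfrac1{11},\quad\eta_j^*\leqslant\tfrac9{2^j-1}\ \ (j\geqslant6).$$
Thus $E$ is at most $0.8$, $0.37$ and $0.33$ for $m=4$, $m=5$ and $m\geqslant6$, respectively. The right side of (2) is $0.904$, $0.63$ and $0.356$.

For $k\geqslant3$, we bound $\eta_j$ by the probability of having degree less than $j$. This gives
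$$\eta_4\leqslant0.27,\quad\eta_5^*\leqslant\tfrac1{11},\quad\eta_6^*\leqslant\tfrac5{21},\quad\eta_7^*\leqslant\tfrac1{43},\quad\eta_8^*\leqslant\tfrac{31}{255},\quad\eta_j^*\leqslant3\cdot2^{-j/2}\ \ (j\geqslant9).$$
These bounds sum to less than $1.2$, which proves (2) for $k\geqslant4$. Any three consecutive bounds sum to less than $0.6$. So for $k=3$ we get $E<0.6+0.6c<3-8c$. ∎

Let $a_m$ be the probability that $\lambda$ has no part equal to $1$. Related eigenvalue-free proportions were studied by Neumann and Praeger [NeP]; we need bounds that hold in every dimension and every coset.

**Lemma 4.2.** *Let $m\geqslant3$.*

(i) *We have $a_m\geqslant c$ in case* **L**, *in case* **U** *with $q\geqslant4$, and in cases* **S**, **O** *with $q\geqslant3$.*

(ii) *We have $a_m\geqslant1/4$ in case* **U** *with $q=3$.*

(iii) *We have $a_m\geqslant1/5$ in cases* **S**, **O** *with $q=2$.*

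(iv) *We have $a_m\geqslant1/6$ in case* **U** *with $q=2$ and $m\geqslant4$.*

(v) *In case* **O** *with $q\leqslant3$, we have $a_3\leqslant4/13$, $a_4\leqslant0.297$, and $a_m\leqslant0.3$ for $m\geqslant5$.*

*Proof.* Let $\eta_j$ refer to having degree $1$, and let $\theta$ be the bound claimed in (i), (ii) or (iii). We have $a_3\geqslant(1-\eta_3^*)/3$. This is at least $2/7$ in (i) and (ii), and at least $2/9$ in (iii).

For $m=4$, only the cycle types $(4)$ and $(2,2)$ contribute. In (i), apart from cases **S**, **O** with $q=3$, we have $\eta_2\leqslant1/3$ and $\eta_4^*\leqslant1/15$. Hence
$$a_4\geqslant\tfrac14(1-\eta_4^*)+\tfrac18(1-2\eta_2)\geqslant0.275.$$
In the other cases we compute $a_4$ for each value of the invariant:

- cases **S**, **O** with $q=3$ give $29/100$, $241/820$ or $237/800$;
- case (ii) gives $1/4$, $21/80$ or $5/16$;
- case (iii) gives $4/17$ or $6/25$.

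Now let $m\geqslant5$. Conditioning on the first cycle and using induction, we get
$$ma_m\geqslant1-\eta_m^*+\tfrac12(1-\eta_2-\eta_{m-2})+\theta\sum_{j=2}^{m-3}(1-\eta_j).$$
So it suffices to check that
$$1-\eta_m^*+\tfrac12(1-\eta_2-\eta_{m-2})\ \geqslant\ \theta\,(4+\eta_2+\dots+\eta_{m-3}).\tag{3}$$
The table below gives upper bounds for the $\eta_j$ and the resulting estimates for the two sides of (3). For $m\geqslant6$ we use the left side at $m=6$ and the full infinite series on the right.

| | $\eta_2$ | $\eta_3$ | $\eta_4$ | $\eta_j^*$ $(j\geqslant5)$ | $m=5$ | $m\geqslant6$ |
|---|---|---|---|---|---|---|
| (i) | $7/20$ | $1/7$ | $1/15$ | $1/(2^j-1)$ | $1.22>1.20$ | $1.275>1.267$ |
| (ii) | $1/2$ | $1/7$ | $1/20$ | $1/(2^j-1)$ | $1.14>1.13$ | $1.209>1.190$ |
| (iii) | $3/5$ | $5/21$ | $1/5$ | $3/(2^j-1)$ | $0.98>0.92$ | $1.052>1.046$ |

In (iv) we have $\eta_j=3/(2^j-(-1)^j)$, so $\eta_2=1$ and $\sum_{j\geqslant3}\eta_j<0.72$. Directly,
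$$a_4=1/5,\qquad a_5=2/11,\qquad a_6\geqslant34/189.\tag{4}$$
For $m\geqslant7$ we have $\eta_m^*\leqslant1/43$, and induction gives
$$ma_m\geqslant\tfrac{42}{43}+\tfrac13\big(1-\tfrac13-\tfrac15\big)+\tfrac16(m-6.72)>\tfrac m6.$$

In (v) we have $\eta_2\geqslant7/20$ and $\eta_3>0.109$. Whatever its invariant, a $3$-cycle has degree $1$ with probability at least $1/13$. Hence $a_3\leqslant4/13$ and $a_5\leqslant\frac15+\frac16\cdot\frac{13}{20}\cdot\frac{12}{13}=0.3$. The values of $a_4$ are listed above. For $m\geqslant6$, induction gives
$$ma_m\leqslant1+\tfrac12(1-\eta_2)+0.3\,(m-4-\eta_2-\eta_3)+\big(\tfrac4{13}-0.3\big)<0.3m.\qquad∎$$

In cases **S** and **O**, let $b_m$ be the probability that no label is $\pm1$.

**Lemma 4.3.** *Let $m\geqslant2$. Then $b_m$ is at least $2/5$, $1/3$, $1/2$ for $q=2,3,5$, respectively, and at least $3/5$ for all other $q$.*

*Proof.* Let $\eta_j$ refer to the label being $\pm1$. Then $\eta_j=dq^j/(q^{2j}-1)$ and $\eta_j^*\leqslant d^2/(q^j-1)$. The expected number of such labels is at most $\eta_m^*/m+\sum_{j<m}\eta_j/j$, which gives the result for $q\geqslant4$.

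Let $q\leqslant3$ and let $\theta$ be the claimed bound. Directly, $b_2\geqslant2/5$ for $q=2$ and $b_2\geqslant3/8$ for $q=3$. For $m\geqslant3$, conditioning on the first cycle reduces the claim to
$$1-\eta_m^*+(1-\eta_1)(1-\eta_{m-1}^*)\ \geqslant\ \theta\,(2+\eta_1+\dots+\eta_{m-2}).$$
For $q=2$ this reads $1.07>1.067$ if $m=3$, $1.21>1.18$ if $m=4$, and $1.278>1.275$ if $m\geqslant5$. For $q=3$ it reads $0.97>0.92$ if $m=3$, and $1.16>1.03$ if $m\geqslant4$. ∎

By a *hyperplane stabiliser* we mean a subgroup of type ${\rm O}_{2m}^\pm(q)$, either in $\Omega_{2m+1}(q)$ with $q$ odd or in ${\rm Sp}_{2m}(q)$ with $q$ even. Call $P_k$ *large* if $k=\lfloor n/2\rfloor$ in case **U**, or if $k\geqslant m-1$ in cases **S** and **O**. Large parabolic subgroups are treated in Proposition 4.8.

**Proposition 4.4.** *Let $m\geqslant3$ and let $H$ be an insoluble maximal subgroup that is reducible or a hyperplane stabiliser. If $H$ is not a large parabolic subgroup, then $H$ is good. Hyperplane stabilisers are also good when $m=2$ and $q\geqslant4$.*

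*Proof.* First assume $H$ is not a hyperplane stabiliser. If $n$ is odd in case **O**, we replace a non-degenerate subspace of odd dimension by its orthogonal complement. If $n$ is even, a semisimple element stabilising such a subspace has an eigenvalue $\pm1$.

So there is an integer $k$ with $1\leqslant k\leqslant m-1$ that is a sum of parts of $\lambda$ whenever $t$ has a fixed point. Lemmas 4.1 and 4.2(i) leave only Cases 1 and 2 below.

In these cases we count additional elements $g_1\oplus g_2$, relative to an orthogonal decomposition of $V$, where $g_1$ and $g_2$ have no common eigenvalue. Such an element determines the decomposition. In a unitary or symplectic group, their proportion is therefore the product of the proportions of the allowed $g_1$ and $g_2$. In case **U**, the second proportion is taken in the coset of the appropriate determinant.

*Case 1. Non-degenerate $1$-spaces in case* **U** *with $q\leqslant3$.*

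Let $g_1$ be a single Jordan block of size $k\geqslant2$, and let $g_2$ have no eigenvalue in $\mu_{q+1}$. Then $g_1\oplus g_2$ is a derangement. By (1), these elements contribute $q^{1-k}$ times an average of values of $a_{n-k}$.

For $q=3$ this gives $\delta(G)\geqslant\frac14(1+\frac13)$ if $n\geqslant5$. If $n=4$, the regular unipotent elements give $\delta(G)\geqslant\frac14+\frac1{27}$.

For $q=2$ it gives $\delta(G)\geqslant\frac16(1+\frac12+\frac14)$ if $n\geqslant7$. By (4), it gives $\frac{34}{189}+\frac1{10}$ if $n=6$. If $n=5$, the average of $a_3$ is $2/9$ and we get $\frac2{11}+\frac19$. In all smaller cases $H$ is soluble.

*Case 2. Subspaces of dimension $1$, and non-degenerate $2$-spaces, in cases* **S**, **O** *with $q=2$.*

If $t$ stabilises a $1$-space or an orthogonal $2$-space of plus type, then it has eigenvalue $1$. Here $\delta(G)\geqslant b_m\geqslant2/5$.

For orthogonal $2$-spaces of minus type, $t$ is also a derangement if $\lambda$ has exactly one part equal to $1$ and this comes from a positive $1$-cycle. So $\delta(G)\geqslant a_m+\frac12a_{m-1}\geqslant3/10$.

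For non-degenerate $2$-spaces in case **S**, let $g_1\in{\rm Sp}_4(2)$ either have order $4$, or have order $6$ and no eigenvalue $1$. These elements have proportion $\frac14+\frac16$ and stabilise no non-degenerate $2$-space. Let $g_2$ have no eigenvalue in $\mu_3$. Such $g_2$ have proportion $1/5$ in ${\rm Sp}_4(2)$, so for $m\geqslant4$ we get $\delta(G)\geqslant\frac15(1+\frac5{12})>c$. For $m=3$, the regular unipotent elements give $\delta(G)\geqslant\frac15+\frac18$.

*Case 3. Hyperplane stabilisers.*

If no label is $\pm1$, then $t$ fixes a unique non-degenerate hyperplane (for $q$ odd) or a unique quadratic form polarising to the given symplectic form (for $q$ even). Its type is the product of the signs. Thus $\delta(G)\geqslant b_m/2$, which suffices unless $q\in\{2,3,5\}$.

Let $q\in\{3,5\}$. Suppose the generalised $1$-eigenspace of $g$ is a single Jordan block of size $3$, and $-1$ is not an eigenvalue. Then all eigenvectors of $g$ are singular, so $g$ is a derangement. A $1$-cycle has label $1$ with probability $q/(q^2-1)$, and a unipotent element of $\Omega_3(q)$ is regular with probability $1-q^{-2}$. So these elements contribute $1/q$ times an average of values of $b_{m-1}$.

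This average is at least $1/3$, by Lemma 4.3 if $m\geqslant3$ and directly if $(m,q)=(2,5)$. Hence $\delta(G)\geqslant\frac16+\frac19$ for $q=3$, and $\delta(G)\geqslant\frac14+\frac1{15}$ for $q=5$.

Let $q=2$. A regular unipotent element $g_1\in{\rm Sp}_{2k}(2)$ fixes exactly two quadratic forms. For $k\geqslant2$ they have the same type, because the nonzero fixed vector of $g_1$ is singular. Each type occurs for half of these elements, which form two classes of equal size (see [LS2, Chapter 7]).

Take $g_2$ without eigenvalue $1$. The derangements of the form $g_1\oplus g_2$ then have proportion $2^{-k-1}\beta_{m-k}$, where $\beta_0=1$, $\beta_1=1/3$ and $\beta_l\geqslant2/5$ for $l\geqslant2$. So for $m=3$, $m=4$ and $m\geqslant5$, the value $\delta(G)$ is at least
$$\tfrac15+\tfrac1{24}+\tfrac1{16},\qquad\tfrac15+\tfrac1{20}+\tfrac1{48}+\tfrac1{32},\qquad\tfrac15+\tfrac1{20}+\tfrac1{40},$$
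respectively. Each of these is at least $0.275$. ∎

### 4.3. Elements of small support

For $x\in G$, let $\nu(x)$ be the codimension of a largest eigenspace of a lift of $x$ on $V\otimes\overline{\mathbb F}_q$.

**Proposition 4.5.** *Let $n\geqslant6$. If $\nu(x)\geqslant3$ for all nontrivial $x\in H$, then $H$ is good.*

*Proof.* Call a nontrivial element $x$ *small* if $\nu(x)\leqslant2$. By Lemma 2.1(ii), it suffices to show that a random $g\in G$ commutes with a small element of $G$ with probability at least $2c=0.548$.

Let $t$ be the semisimple part of $g$. Suppose the centraliser of $t$ has one of the following factors:

- ${\rm GL}_k^\pm(q)$ with $k\geqslant2$, belonging to an eigenvalue of degree $1$;
- ${\rm GL}_k(q^2)$ with $k\geqslant2$, in cases **L** and **U**;
- ${\rm Sp}_k(q)$ with $k\geqslant2$, or $\Omega^\varepsilon_k(q)$ with $k\geqslant3$.

The centre of each Sylow $p$-subgroup of this factor contains a small element. Choosing a Sylow subgroup that contains the relevant component of the unipotent part of $g$, we see that $g$ commutes with a small element. So assume there is no such factor.

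In cases **L** and **U**, suppose the random permutation fixes a $2$-set. Then $\lambda$ has a part equal to $2$, or two parts equal to $1$. By our assumption, the corresponding eigenvalues have multiplicity one. They determine a $g$-invariant summand $U$ of dimension $2$. The centraliser of $g|_U$ in ${\rm SL}(U)$ or ${\rm SU}(U)$ is a nontrivial torus, which supplies a small element.

Let $s_n$ be the proportion of elements of $S_n$ with no cycle of length at most $2$. The probability of fixing no $2$-set is $s_n+s_{n-1}$, and $ns_n=(n-1)s_{n-1}+s_{n-3}$. We have $s_5=1/5$, $s_6=2/9$, $s_7=19/84$, and $s_8,s_9,s_{10}<0.2232$. The recurrence then gives $s_n<0.2232$ for all $n\geqslant8$. So $s_n+s_{n-1}<0.45$ for all $n\geqslant6$, as required.

In cases **S** and **O**, suppose $\lambda$ has a part equal to $1$. This has probability at least $5/8$, since it holds whenever the permutation has a fixed point. By our assumption, this part determines a non-degenerate $g$-invariant $2$-space $U$. Then $g$ commutes with a nontrivial torus of ${\rm Sp}(U)$, or with $\Omega(U)$. This supplies a small element, unless $q\leqslant3$ and $U$ is an orthogonal space of plus type on which $g$ acts as $\pm1$.

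If $q=3$ and both $1$ and $-1$ are eigenvalues, take reflections in two vectors of equal norm, one from each eigenspace. Their product is small and commutes with $g$.

What remains is case **O** with $n$ even and $q\leqslant3$, where $\lambda$ has exactly one part equal to $1$ and it comes from a positive $1$-cycle. In these groups, the total probability of failure is at most $\max a_m+\frac12\max a_{m-1}$. This is less than $0.451$ by Lemma 4.2(v). ∎

We combine this with a theorem of Guralnick and Saxl [GS, Theorem 7.1]; see also [BG, Theorem 2.11]. We state only the part we need, under our convention on triality.

**Theorem 4.6.** *Let $n\geqslant6$ and let $H\in\mathcal S$ be a maximal subgroup with socle $S$. If $H$ contains a nontrivial element $x$ with $\nu(x)\leqslant2$, then one of the following holds.*

(i) *$q=p$, $S=A_{n+1}$ or $A_{n+2}$, and $V$ is the fully deleted permutation module.*

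(ii) *$(G,S)$ is $({\rm L}_6^\varepsilon(q),{\rm L}_3^\varepsilon(q))$ with $q$ odd, $(\Omega_7(q),G_2(q))$, $({\rm Sp}_6(q),G_2(q)')$ with $q$ even, or $({\rm P}\Omega_8^+(q),{}^3D_4(q^{1/3}))$.*

(iii) *$(G,S)$ appears in the following table.*

| $G$ | $S$ | $G$ | $S$ |
|---|---|---|---|
| ${\rm L}_6^\varepsilon(q)$, $p\geqslant5$ | $A_6$, $A_7$, ${\rm L}_3(4)$, ${\rm U}_4(3)$ | ${\rm L}_7^\varepsilon(q)$, $p\geqslant5$ | ${\rm U}_3(3)$ |
| ${\rm L}_6(3)$ | ${\rm M}_{12}$ | $\Omega_7(p)$ | ${\rm Sp}_6(2)$ |
| ${\rm U}_6(2)$ | ${\rm M}_{22}$, ${\rm U}_4(3)$ | ${\rm P}\Omega_8^+(p)$, $p$ odd | $\Omega_8^+(2)$ |
| ${\rm PSp}_6(q)$, $q\geqslant5$ odd | ${\rm J}_2$, ${\rm U}_3(3)$ | ${\rm PSp}_{10}(p)$, $p$ odd | ${\rm U}_5(2)$ |

### 4.4. Elements with one nontrivial block

Assume $m\geqslant3$. For the remaining subgroups we count elements of ppd order, as in the work of Niemeyer and Praeger [NP1]. We use the following *types* $\tau$ of cycle, each with an associated integer $e$.

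- In cases **L** and **U**, a type is a length $j\geqslant3$ that is odd or divisible by $4$. We put $e=2j$ in case **U** with $j$ odd, and $e=j$ otherwise.
- In cases **S** and **O**, a type is either $j^+$ with $j\geqslant3$ odd and $e=j$, or $j^-$ with $j\geqslant2$ and $e=2j$.

The type with $(q,e)=(2,6)$ is omitted. Note that $r_e\geqslant2j+1$, except possibly for even $j$ in cases **L** and **U**.

A *$\tau$-element* is a nontrivial $r_e$-element $x$ whose eigenvalues other than $1$ are those of a single cycle of type $\tau$. These eigenvalues are distinct. The space $[V,x]$ is either irreducible or the sum of a dual pair of irreducible totally singular subspaces.

Call a cycle *dominant* if its length $j$ is at least $m/2$ and all other cycles are shorter. A dominant $j$-cycle occurs with probability $1/j$ if $j>m/2$, and with probability $(1-1/j)/j$ if $j=m/2$. In cases **S** and **O** its sign is uniform, unless $j=m$ in an even-dimensional orthogonal group.

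Given a dominant cycle of type $\tau$, its label has order divisible by $\rho_e$ with probability $1-1/r_e$. No other label has order divisible by $r_e$. In this event, $t$ has a power that is a $\tau$-element of order $\rho_e$. These events are disjoint for distinct $\tau$.

We use three families of types:

- $\mathcal A$ consists of all types with $j$ odd;
- $\mathcal N$ consists of the types $j^-$;
- $\mathcal U$ consists of the types $j^+$ with $j$ odd and $j^-$ with $j$ even.

The last two are defined only in cases **S** and **O**. Let
$$\mathcal E=\{{\rm U}_4(2),\ {\rm U}_5(2),\ {\rm U}_6(2),\ {\rm Sp}_6(2),\ {\rm Sp}_8(2),\ \Omega_8^\pm(2)\}.$$

**Lemma 4.7.** *The following hold for any choice of the primes $r_e$.*

(i) *If $G\notin\mathcal E$, then with probability at least $c$ there is a dominant cycle with type in $\mathcal A$ whose label has order divisible by $\rho_e$.*

(ii) *If $G\ne{\rm Sp}_6(2),{\rm P}\Omega_8^+(q)$, then with probability at least $c$ some power of $t$ is a $\tau$-element with $\tau\in\mathcal N$. The same holds for $\mathcal U$.*

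*Proof.* (i) An odd length $j>m/2$ contributes at least $2/(2j+1)$. For $j=m/2$ this is multiplied by $1-1/j$. So for $4l-1\leqslant m\leqslant4l+2$, the total is at least $\sum_{i=l}^{2l-1}2/(4i+3)$. This increases with $l$ and equals $2/7$ for $l=1$.

If $q=2$, the omitted type matters only for $m\leqslant6$. In cases **S** and **O** we still get $\frac17+\frac2{11}$ for $m=5$, and $\frac2{21}+\frac2{11}>c$ for $m=6$. The other affected groups lie in $\mathcal E$.

(ii) Each family contains one type of every length $j\geqslant2$. Let $m\geqslant7$ and $l=\lfloor m/2\rfloor$. The dominant cycles of length less than $m$ contribute at least $\sum_{j=l+1}^{2l}1/(2j+1)$. This increases with $l$, and for $l=3$ it is $\frac19+\frac1{11}+\frac1{13}>c$.

For $m=6$, we use dominant cycles of lengths $4$ and $5$, together with the cycle type $(3,2,1)$ with a negative $2$-cycle. This gives $\frac2{17}+\frac1{11}+\frac1{15}>c$.

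For $m\in\{4,5\}$, the type $4^-$ contributes at least $2/17$. Suppose $G\neq{\rm P}\Omega_8^-(q)$. There is exactly one negative $2$-cycle with probability $3/16$, and there are two with probability $1/32$. So the $r_4$-part of $t$ is a $2^-$-element with probability at least
$$\Big(1-\frac1{\rho_4}\Big)\Big(\frac3{16}+\frac1{16\rho_4}\Big)\geqslant\frac4{25},$$
and $\frac2{17}+\frac4{25}>c$. In ${\rm P}\Omega_8^-(q)$, the same two types give at least $\frac4{17}+\frac15$.

For $m=3$, dominant cycles of lengths $2$ and $3$ give at least $\frac15+\frac17$. ∎

In ${\rm P}\Omega_8^+(q)$, the same calculation shows that the $r_4$-part of $t$ is a $2^-$-element with probability
$$\tfrac18\big(1-\rho_4^{-2}\big).\tag{5}$$

**Proposition 4.8.** *Let $m\geqslant3$ and let $H$ be an insoluble geometric maximal subgroup, not of type ${\rm O}_1(q)\wr S_n$ (up to triality). Then $H$ is good.*

*Proof.* We may assume $H$ is not covered by Proposition 4.4 or Table 1. By the lists of maximal subgroups in [BHR], this removes all the cases below in which Lemma 4.7 fails for a group in $\mathcal E$.

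In ${\rm P}\Omega_8^+(q)$, the subgroups of type $P_4$, ${\rm GL}_4(q)$ and ${\rm GU}_4(q)$ are triality images of subgroups covered by Proposition 4.4, so we exclude them too. Below, $x$ denotes a $\tau$-element. Its order is odd and prime to $q^2-1$.

*Case 1. Large parabolic subgroups, and stabilisers of a pair of complementary totally singular subspaces.*

Use $\mathcal A$ in case **U**, and $\mathcal N$ otherwise. Then $[V,x]$ is irreducible and non-degenerate. So every $x$-invariant totally singular subspace lies in $C_V(x)$, whose Witt index is too small. Thus $x$ is a derangement.

*Case 2. The other subgroups in $\mathcal C_2$.*

Here $H$ stabilises a decomposition $V=V_1\oplus\dots\oplus V_s$ with $s\leqslant m$, which is orthogonal outside case **L**. Use dominant cycles with type in $\mathcal A$. Since $r_e>m$, if $x\in H$ then $x$ fixes each $V_i$. So $[V,x]$ lies in a single $V_i$, which forces $s=2$ and $j=m/2$.

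This is an issue only if $m=4l+2$. The odd lengths $j>m/2$ then give at least $\sum_{i=l+1}^{2l}2/(4i+3)$. This increases with $l$ and exceeds $c$ for $l\geqslant4$. For $m=6,10,14$, we add dominant cycles of length $4,8,8$, respectively, taken negative in cases **S** and **O**. They contribute at least $\frac19,\frac1{17},\frac1{17}$, and in each case the total exceeds $0.29$.

*Case 3. Field extension subgroups.*

Suppose the extension has prime degree $k\geqslant3$, so $n\geqslant6$ by insolubility. If $h\in H$ is linear over the extension field, then each eigenspace of $h$ has codimension divisible by $k$ or dimension at most $n/2$. Otherwise, all its eigenspaces have dimension at most $n/k$. So Proposition 4.5 applies.

Suppose $k=2$, so that any $x\in H$ is $\mathbb F_{q^2}$-linear. This rules out the odd types in case **L** and the types $j^+$, since these have a homogeneous component of odd dimension.

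For type $j^-$, the space $[V,x]$ would be irreducible and non-degenerate of dimension $j$ over $\mathbb F_{q^2}$. This forces $j$ to be even if the $\mathbb F_{q^2}$-form is symplectic or quadratic, and odd if it is unitary. So we use $\mathcal U$ when $H$ has type ${\rm GU}_m(q)$, and $\mathcal A$ otherwise.

*Case 4. Tensor product subgroups, in $\mathcal C_4\cup\mathcal C_7$.*

Use dominant cycles with type in $\mathcal A$, and suppose $x\in H$. Since $r_e>m$, the element $x$ preserves each tensor factor. A factor on which it acts nontrivially has dimension at least $\dim[V,x]>n/3$. The complementary factor then has dimension $2$, so $x$ acts trivially on it. Hence all eigenvalues of $x$ have even multiplicity, a contradiction.

*Case 5. Subgroups of type ${\rm Sp}_n(q)$, ${\rm O}^\varepsilon_n(q)$ or ${\rm GU}_n(q^{1/2})$ in cases* **L** *and* **U**.

Use $\mathcal A$. The eigenvalues of $x$ are not closed under inversion, which deals with the first two types. For the third, put $q_0=q^{1/2}$ and choose $r_j$ to be a ppd of $q_0^j-1$. Then the eigenvalues of $x$ are not closed under $\alpha\mapsto\alpha^{-q_0}$.

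*Case 6. Subfield subgroups over $\mathbb F_{q_0}$, where $q=q_0^k$.*

Recall that $r_e$ is now a ppd of $p^{fe}-1$. Use $\mathcal A$ in cases **L** and **U**, and $\mathcal N$ otherwise. A nontrivial $r_e$-element of $H$ has at least $k\dim[V,x]$ nontrivial eigenvalues, so $x$ is a derangement. The required primes exist except for ${\rm L}_n(4)$ with $n\leqslant6$, which is in Table 1.

For ${\rm P}\Omega_8^+(q)$ we have $r_4,r_6\geqslant13$. By (5), the types $2^-$ and $3^-$ give
$$\delta(G)\geqslant\tfrac18\cdot\tfrac{168}{169}+\tfrac2{13}>c.\tag{6}$$

*Case 7. Normalisers of symplectic-type groups $R$, in $\mathcal C_6$.*

In cases **L** and **U**, every prime divisor of $|H|$ is at most $n+1$. Also $n\not\equiv2\pmod4$, so $r_e\geqslant n+2$ for a dominant cycle of odd length. Thus $\mathcal A$ applies.

In cases **S** and **O**, $n$ is a power of $2$. For ${\rm PSp}_8(q)$, the primes dividing $|H|$ are at most $5$, so $\mathcal A$ applies again. For ${\rm P}\Omega_8^+(q)$, the subgroup $H$ is a triality image of one of type ${\rm O}_1(q)\wr S_8$.

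Let $n\geqslant16$. The non-central elements of $R$ have $\nu=n/2$. For any other nontrivial $h\in H$, some commutator $[h,y]$ with $y\in R$ is non-central, so $\nu(h)\geqslant n/4$. Now apply Proposition 4.5. ∎

**Proposition 4.9.** *Theorem B holds for classical groups with $m\geqslant3$.*

*Proof.* By Propositions 4.5 and 4.8, it remains to consider the subgroups in Theorem 4.6, those of type ${\rm O}_1(p)\wr S_n$, and the members of $\mathcal S$ with $n\leqslant5$. By [BHR, Chapter 8], the latter have socle
$$A_6,\ A_7,\ {\rm L}_2(7),\ {\rm L}_2(11),\ {\rm L}_3(4),\ {\rm U}_4(2)\ \text{ or }\ {\rm M}_{11}.\tag{7}$$
We may assume $(G,H)$ is not in Table 1. By Theorem 1(iii), we may also exclude $A_7<{\rm L}_4(2)\cong A_8$.

*Case 1. The subgroups in Theorem 4.6(ii).*

If $S={\rm L}_3^\varepsilon(q)$, then $|H|$ is prime to the ppds belonging to the types $4$ and $5$. So $\delta(G)\geqslant\frac15+\frac2{11}$.

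If $S={}^3D_4(q^{1/3})$, choose the primes as for a subfield subgroup. Then $r_6$ does not divide $|H|$, and the nontrivial $r_4$-elements of $H$ are regular in $G$. So (6) applies.

If $S=G_2(q)$ with $q\geqslant3$, then $r_4$ does not divide $|H|$, so the type $2^-$ contributes at least $1/5$. Now consider a $3$-cycle of sign $\pm$. The element $t^{q^2\pm q+1}$ has eigenvalues $\beta$ and $\beta^{-1}$, each taken three times, where $\beta$ is uniform in $\mu_{(q\mp1)/d}$. The nonzero weights of $G_2$ on $V$ are $\pm\omega_1,\pm\omega_2,\pm\omega_3$ with $\omega_1+\omega_2+\omega_3=0$. So this element is a derangement unless $\beta^3=1$. For at least one sign, $\beta^3\ne1$ with probability at least $1/2$. Hence $\delta(G)\geqslant\frac15+\frac1{12}$.

*Case 2. The remaining subgroups.*

Let $\tau\in\mathcal A$. We claim that every $\tau$-element of $H$ has order $2j+1$.

For the socles in (7) and Theorem 4.6(iii), this holds because $r_e\equiv1\pmod{2j}$, no prime greater than $11$ divides $|H|$, and $H$ has no element of order $49$ or $121$. In the other cases, an $r_e$-element of $H$ of order $\rho$ has the same nontrivial eigenvalues as a permutation matrix. These include all primitive $\rho$-th roots of unity. So there are at most $2j$ such roots, and $\rho=2j+1$. This second argument applies to every type in cases **S** and **O**.

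By Lemma 2.3, a $\tau$-element of order $\rho_e$ with $\tau\in\mathcal A$ is therefore a derangement, unless
$$(q,e)\in\{(2,3),\ (4,3),\ (3,6),\ (5,6),\ (2,10),\ (2,18)\}.$$
So Lemma 4.7(i) applies unless one of these pairs occurs for a dominant cycle and $r_e$ divides $|H|$. For $n\leqslant5$, the maximal subgroups for which this happens have already been excluded, as have those with $G\in\mathcal E$. The following cases remain.

- $G={\rm U}_6(5)$. Here $r_4=13$, and the types $4$ and $5$ give at least $\frac15+\frac2{11}$.
- Cases **S**, **O** with $q\in\{3,5\}$ and $m\in\{5,6\}$. Only the type $3^-$ is lost, so the bounds for $q=2$ in the proof of Lemma 4.7(i) apply.
- Cases **S**, **O** with $q=5$ and $m\in\{3,4\}$. The types $3^+$ and $2^-$, with primes $31$ and $13$, give at least $\frac5{31}+\frac18\cdot\frac{168}{169}$.
- Case **O** with $q=3$, $m=4$ and $G\ne{\rm P}\Omega_8^+(3)$. The types $3^+$ and $4^-$, with primes $13$ and $41$, give at least $\frac2{13}+\frac5{41}>c$.
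- Theorem 4.6(i) with $q=2$ and $7\leqslant m\leqslant18$. Replace the types $5^-$ and $9^-$ in $\mathcal A$ by $4^-$ and $8^-$. Summing the contributions of dominant cycles as before gives more than $0.28$ for each $m$. The smallest estimate is $\frac1{11}+\frac2{15}+\frac1{17}$, at $m=9$.
- Theorem 4.6(i) with $q=2$ and $m\in\{5,6\}$. Every eigenvalue of an element of $H$ has order at most $14$. The cycles of lengths $4$ and $5$ with labels of order $15$, $17$, $31$ or $33$ give at least $\frac1{15}+\frac2{17}+\frac4{33}>c$. ∎

### 4.5. Groups of small rank

**Proposition 4.10.** *Theorem B holds for ${\rm L}_2(q)$ and ${\rm PSp}_4(q)$.*

*Proof.* We use [BHR, Tables 8.1, 8.2, 8.12–8.14].

For $G={\rm L}_2(q)$ we may assume $q\geqslant11$. If $H$ is a subfield subgroup, then at least $12/13$ of the elements of the torus of order $(q+1)/d$ have orders not occurring in $H$. This torus has weight $1/2$, so $H$ is good. Otherwise $H=A_5$ and $p\geqslant7$. The elements of order $1$, $2$, $3$ or $5$ then have proportion at most $1/|G|+7/(q-1)<0.71$.

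For $G={\rm PSp}_4(q)$ we may assume $q\geqslant4$, since ${\rm PSp}_4(3)\cong{\rm U}_4(2)$. We use a graph automorphism if $q$ is even, and the isomorphism $G\cong\Omega_5(q)$ if $q$ is odd. The subgroups of type ${\rm Sp}_2(q)\wr S_2$ and ${\rm Sp}_2(q^2)$ then become hyperplane stabilisers, and all hyperplane stabilisers are covered by Proposition 4.4.

There is one class of tori $T_1$ of order $(q^2+1)/d$, and there are two classes of tori $T_2$ of order $(q^2-1)/d$. These tori are cyclic, and each class has weight $1/4$. If $H={}^2B_2(q)$, then $|H|$ is prime to $q+1$ and $\delta(G)\geqslant\frac12\cdot\frac89$.

In every other case we show that derangements form at least $4/5$ of $T_1$ and at least $1/3$ of some $T_2$. This gives $\delta(G)\geqslant\frac15+\frac1{12}>c$.

The parabolic subgroups and those of type ${\rm GL}_2^\pm(q)$ stabilise a $1$-space or a non-degenerate $2$-space in one of the modules just mentioned. For that module, a $2$-cycle of degree $2$ gives a derangement. The labels of degree $1$ form at most $1/13$ of $T_1$ and at most $2/3$ of $T_2$.

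If $H$ is a subfield subgroup or has socle ${\rm L}_2(q)$, then $r_4$ does not divide $|H|$. Moreover, at most $2q$ elements of $T_2$ have an order occurring in $H$, and $q\neq5$.

In the remaining cases $q=p\geqslant5$, and $H$ is contained in a group of shape $2^4.S_5$, $S_6$ or $A_7$, with element orders in $\{1,\dots,8,12\}$. These orders account for at most $1/5$ of $T_1$ and at most $26$ elements of $T_2$, which suffices for $q\geqslant11$. For $q\in\{5,7\}$, the generators of $T_2$ form a third of $T_2$, and $H$ has no element of their order. Here we use that $H$ is $2^4.A_5$ or $A_6$ when $q=5$. ∎

## 5. Exceptional groups

The maximal subgroups are listed in [BHR, Chapter 8] for ${}^2B_2$, ${}^2G_2$, $G_2$ and ${}^3D_4$, and in [Cr1] for $F_4$ and $E_6^\varepsilon$. For ${}^2F_4$ see [Ma], together with the additional subgroup ${\rm PGL}_2(13)<{}^2F_4(8)$ found in [Cr1]. For the orders and weights of the maximal tori, see [Ca1, DM, Sh].

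We assume throughout that $H$ is insoluble and maximal, and that $(G,H)$ is not in Table 1. The groups $G_2(2)'$ and ${}^2G_2(3)'$ are classical.

### 5.1. Groups of small rank

**Proposition 5.1.** *Theorem B holds for ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)'$, ${}^3D_4(q)$ and $G_2(q)$.*

*Proof.* *Case 1. $G={}^2B_2(q)$ or ${}^2G_2(q)$.*

The torus of order $q-1$ has weight $1/2$. If $H$ is a subfield subgroup over $\mathbb F_{q_0}$, then at most $q_0-1$ elements of this torus have an order occurring in $H$. So $H$ is good. The only other case is $H=2\times{\rm L}_2(q)$ in ${}^2G_2(q)$. Here the tori of order $q\pm\sqrt{3q}+1$, each of weight $1/6$, give $\delta(G)\geqslant\frac13\cdot\frac{18}{19}$.

*Case 2. $G={}^2F_4(q)$ with $q\geqslant8$.*

The two tori of order dividing $\Phi_{12}$ have total weight $1/6$, and each has order at least $37$. The torus of order $\Phi_6$ also has weight $1/6$. So if $|H|$ is prime to $r_6\Phi_{12}$, then $\delta(G)\geqslant\frac6{37}+\frac17$. This leaves the subgroups of type ${\rm U}_3(q)$ and the subfield subgroups.

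For type ${\rm U}_3(q)$, the order of $H$ is prime to $\Phi_4\Phi_{12}$. The tori of order $(q-1)(q\pm\sqrt{2q}+1)$ each have weight $1/8$, so $\delta(G)\geqslant\frac6{37}+\frac15$.

For $H={}^2F_4(q_0)$, the prime $r_6$ does not divide $|H|$. The cyclic torus of order $q^2-1$ has weight $1/4$, and at most $2q_0^2$ of its elements have an order occurring in $H$. So $\delta(G)\geqslant\frac17+\frac14\cdot\frac{55}{63}$.

*Case 3. $G={}^3D_4(q)$ with $q\geqslant3$.*

The prime $r_{12}$ does not divide $|H|$. So the torus of order $\Phi_{12}$, which has weight $1/4$, contributes at least $3/13$.

Suppose $H$ is parabolic or of type $A_1(q)A_1(q^3)$. For $e\in\{3,6\}$, every $r_e$-element of $H$ centralises a long root subgroup, so regular $r_e$-elements are derangements. The torus of order $\Phi_e^2$ has weight $1/24$. It has $r_e+1$ subgroups of order $r_e$, and exactly four of them are non-regular. It therefore contributes at least $(r_e-1)(r_e-3)/(24r_e^2)$. Since $r_3\ne r_6$, we get
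$$\delta(G)\geqslant\tfrac3{13}+\tfrac1{49}+\tfrac5{169}>c.$$

The other possibilities for $H$ are $G_2(q)$, the subgroups of type $A_2^\pm(q)$, and the subfield subgroups. For each of these there is $e\in\{3,6\}$ such that every nontrivial $r_e$-element of $H$, if there are any, is regular in $G$. The $r_e$-elements of the corresponding torus of order $(q^3\mp1)(q\pm1)$ are non-regular, and this torus has weight $1/4$. So $\delta(G)\geqslant\frac3{13}+\frac3{14}$.

*Case 4. $G=G_2(q)$ with $q\geqslant4$.*

The tori of orders $\Phi_3$ and $\Phi_6$ each have weight $1/6$. There are two classes of cyclic tori of order $q^2-1$, each of weight $1/4$. If $|H|$ is prime to $r_3r_6$, then $\delta(G)\geqslant2/7$.

Let $H={\rm SL}_3^\varepsilon(q).2$. Up to automorphisms, this is the intersection of $G$ with a hyperplane stabiliser of type $\varepsilon$. Consider an element of ${\rm SL}_3^{-\varepsilon}(q)$ with no eigenvalue $\pm1$ on its natural module. It fixes a unique non-degenerate hyperplane (or quadratic form), which has type $-\varepsilon$, so it is a derangement. The tori of orders $q^2-\varepsilon q+1$ and $q^2-1$ in ${\rm SL}_3^{-\varepsilon}(q)$ give
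$$\delta(G)\geqslant\frac16\Big(1-\frac1{q^2-\varepsilon q+1}\Big)+\frac14\Big(1-\frac d{q+\varepsilon}\Big)\geqslant\frac5{31}+\frac18.$$

In the remaining cases $q\geqslant8$. We count the elements of a cyclic group of order $q^2-1$ whose order occurs in $H$. There are at most $3q_0^2+1$ if $H=G_2(q_0)$, and at most $2q$ if $H={}^2G_2(q)$. There are at most $24$ if $H$ is $G_2(2)$, $2^3.{\rm L}_3(2)$, ${\rm L}_2(8)$, ${\rm L}_2(13)$, or ${\rm J}_1$ with $q=11$. Each count is less than $\frac25(q^2-1)$, so $\delta(G)>3/10$. ∎

### 5.2. The groups $F_4$, $E_6^\varepsilon$, $E_7$ and $E_8$

We say that $H$ *avoids* $e$ if it has no element of order $\rho_e$. In this case the set $X_e$ of elements of order divisible by $\rho_e$ consists of derangements.

For untwisted $G$, let $d_i$ be the degrees of $W$. The tori whose order polynomial is divisible by $\Phi_e$ have total weight $1-\prod_{e\mid d_i}(1-1/d_i)$; see [PW], or sum over the tables in [Ca1]. For ${}^2E_6(q)$, replace $q$ by $-q$. At least a proportion $1-1/r_e$ of each such torus lies in $X_e$.

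This gives Table 2. For $e=4$ in $F_4$, we have used that the tori divisible by $\Phi_4$ once and twice have weights $3/16$ and $1/96$. For a given group the listed sets $X_e$ are disjoint, since no maximal torus has order divisible by two of the primes involved.

| $G$ | $e$, with a lower bound for the proportion of $X_e$ |
|---|---|
| $F_4(q)$ | $3$: $1/5$; $\ 4$: $4/25$; $\ 8$: $2/17$; $\ 12$: $1/13$ |
| $E_6(q)$ | $5$: $2/11$; $\ 8$: $2/17$; $\ 9$: $2/19$; $\ 12$: $1/13$ |
| ${}^2E_6(q)$ | $10$: $2/11$; $\ 8$: $2/17$; $\ 18$: $2/19$; $\ 12$: $1/13$ |
| $E_7(q)$ | $5,10$: $1/11$; $\ 7,14$: $2/29$; $\ 8$: $2/17$; $\ 9,18$: $1/19$; $\ 12$: $1/13$ |
| $E_8(q)$ | $5,10$: $0.07$; $\ 7,14$: $2/29$; $\ 8$: $0.15$; $\ 9,18$: $1/19$; $\ 12$: $0.11$; $\ 15,30$: $1/31$; $\ 20$: $2/41$; $\ 24$: $3/73$ |

*Table 2. The sets $X_e$*

We need one refinement. A torus whose order polynomial is divisible exactly once by $\Phi_e$ has a unique subgroup of order $r_e$. For the pairs $(G,e)$ in Table 3, such tori fall into two *families*, according to the semisimple part of the centraliser of this subgroup. The weights are obtained by summing over the corresponding classes in [Ca1].

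| $G$ | $e$ | Centralisers | Weights | Classes in the second family |
|---|---|---|---|---|
| $F_4(q)$ | $3$ | $A_2(q)$, $\tilde A_2(q)$ | $1/9$, $1/9$ | $A_2$, $A_2+\tilde A_1$ |
| $F_4(q)$ | $6$ | ${}^2A_2(q)$, ${}^2\tilde A_2(q)$ | $1/9$, $1/9$ | $D_4$, $B_3$ |
| ${}^2E_6(q)$ | $3$ | $A_2(q)$, $A_2(q^2)$ | $1/9$, $1/9$ | negatives of $A_5$, $A_5+A_1$ |
| $E_8(q)$ | $8$ | ${}^2D_4(q)$, $A_1(q^4)$ | $3/32$, $1/16$ | the class $A_7$ with centraliser of order $16$ |
| $E_8(q)$ | $12$ | ${}^3D_4(q)$, ${}^2A_2(q^2)$ | $1/16$, $1/18$ | $D_7$, $D_8(a_1)$ |

*Table 3. Families of tori*

Subgroups of order $r_e$ from different families are not conjugate. If $H$ has cyclic Sylow $r_e$-subgroups, then all its subgroups of order $r_e$ are conjugate, so $H$ *misses* one of the two families. A missed family of weight $\omega$ contributes at least $\omega(1-1/r_e)$ to $\delta(G)$.

**Proposition 5.2.** *Theorem B holds for $F_4(q)$ and $E_6^\varepsilon(q)$.*

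*Proof.* First let $G=F_4(q)$. The subgroups of type ${}^3D_4$ and $A_2^\pm\tilde A_2^\pm$ avoid $4$ and $8$, giving $\frac4{25}+\frac2{17}>c$. The subgroups ${}^2F_4(q)$ and ${\rm L}_4(3).2<F_4(2)$ avoid $3$ and $8$, giving $\frac15+\frac2{17}$.

Let $H$ have type $B_4$ or $C_4$. Then $|H|$ is prime to $\Phi_{12}$, and $H$ misses a family for $e=3$. If $q\geqslant3$, it also misses a family for $e=6$. Since $\Phi_{12}\geqslant73$ and $r_3\ne r_6$, we then get
$$\delta(G)\geqslant\tfrac6{73}+\tfrac2{21}+\tfrac4{39}>c.$$
If $q=2$, then $H={\rm Sp}_8(2)$. The regular unipotent elements of $G$ have order $16$, so they are derangements. Also $H$ has one class of elements of order $18$, whereas $G$ has two, each of proportion $1/18$. Hence $\delta(G)\geqslant\frac1{13}+\frac2{21}+\frac1{16}+\frac1{18}>c$.

Every other subgroup avoids $8$ and $12$, and has cyclic Sylow $r_e$-subgroups for some $e\in\{3,6\}$. This gives $\frac2{17}+\frac1{13}+\frac2{21}>c$. For the parabolic, reductive and subfield subgroups, these properties follow from the order formulae. The rest are $3^3.{\rm SL}_3(3)$ and the almost simple groups with socle ${}^3D_4(2)$ or ${\rm L}_2(s)$, where $s\in\{8,13,17,25,27\}$. They occur only for $q\geqslant3$. There $\rho_8>17$ and $\rho_{12}>13$ by Lemma 2.3, and one of $r_3,r_6$ is at least $13$.

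Now let $G=E_6^\varepsilon(q)$. When $\varepsilon=-$, read $10$ and $18$ for $5$ and $9$. By Table 2, $H$ is good if it avoids all members of one of the sets
$$\{8,9,12\},\qquad\{5,9\},\qquad\{5,8\}.$$

Consider the parabolic and reductive subgroups without a factor $D_5^\varepsilon(q)$. The second set applies to those with a factor $F_4(q)$, $C_4(q)$, ${}^2D_4(q)$ or ${}^3D_4(q)$. The third applies to type $A_2^\varepsilon(q^3)$. The first applies to all the others, and to the subfield subgroups $E_6^\varepsilon(q_0)$. For ${}^2E_6(q_0)<E_6(q_0^2)$, choose $r_e$ to be a ppd of $q_0^e-1$ for $e=5,9$, and use the second set.

The second set also applies to $3^{3+3}.{\rm SL}_3(3)$ and to the remaining almost simple subgroups, except for ${\rm Fi}_{22}<{}^2E_6(2)$. Indeed, their orders involve no prime greater than $19$ and are not divisible by $11^2$ or $19^2$, so Lemma 2.3 applies. The subgroup ${\rm Fi}_{22}$ has order prime to $17$ and $19$, and it has cyclic Sylow $7$-subgroups. This gives $\frac2{17}+\frac2{19}+\frac2{21}$.

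Finally, suppose $H$ has a factor $D_5^\varepsilon(q)$, so it avoids $9$ and $12$. If $\varepsilon=-$, it misses a family for $e=3$. If $\varepsilon=+$, its elements of order $r_3$ have centraliser of type $A_2(q)^2$ in $G$. The tori of types $A_5$, $A_5+A_1$ and $E_6(a_2)$ have total weight $1/8$, and their elements of order $r_3$ have centraliser of type ${}^3D_4(q)$. In both cases,
$$\delta(G)\geqslant\tfrac2{19}+\tfrac1{13}+\tfrac2{21}>c.\qquad∎$$

**Proposition 5.3.** *Theorem B holds for $E_7(q)$ and $E_8(q)$.*

*Proof.* We use the reduction theorem for maximal subgroups, as summarised in [Hal, Theorem 2.6]. The parabolic, reductive and subfield subgroups are known; see [LSS] for those of maximal rank. Any other maximal subgroup is an exotic local subgroup, the Borovik subgroup, or almost simple with socle on the lists in [LS1, Cr2, Cr3].

We need just one property of these other subgroups. Their orders have at most three prime divisors $r\geqslant11$ with $r\ne p$, except that in $E_8(q)$ the socle may be ${\rm L}_2(p^a)$ with $p^a\leqslant1312d$, where there are at most four. All the primes $r_e$ in the last two rows of Table 2 are at least $11$.

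Let $G=E_7(q)$. If $H$ has a factor $E_6(q)$, then it avoids $7,10,14,18$. If it has a factor ${}^2E_6(q)$, then it avoids $5,7,9,14$. In either case
$$\delta(G)\geqslant\tfrac4{29}+\tfrac1{11}+\tfrac1{19}>c.$$
In all other cases, at most three of the eight primes $r_e$ divide $|H|$. For instance, $D_6$ involves $e=5,8,10$, and $A_7$ involves $e=5,7,8$, while $E_7(q^{1/2})$ involves $e=5,7,9$. Any five entries in this row of Table 2 sum to more than $0.32$.

Let $G=E_8(q)$. Any seven entries in the last row of Table 2 sum to more than $0.32$. So we may assume that at least six of the twelve primes divide $|H|$. By the order formulae, $H$ is then $E_8(q^{1/2})$, has type $D_8$, or has a factor $E_7(q)$.

The subgroup $E_8(q^{1/2})$ avoids $8,14,18,20,24,30$, giving more than $0.39$.

Type $D_8$ avoids $9,15,18,20,24,30$, which gives more than $0.259$. It also has no element of order $r_3r_{12}$. The tori whose order polynomial is divisible by $\Phi_3\Phi_{12}$ have total weight $1/32$, so they contribute a further $\frac1{32}\cdot\frac67\cdot\frac{12}{13}>0.024$.

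If $H$ has a factor $E_7(q)$, then it avoids $15,20,24,30$. It misses a family for each of $e=8$ and $e=12$. It also has no element of order $r_4r_5$, and the torus of type $A_4+A_3$ has weight $1/40$. Therefore
$$\delta(G)\geqslant\Big(\frac2{31}+\frac2{41}+\frac3{73}\Big)+\frac1{17}+\frac2{39}+\frac1{55}>0.28.\qquad∎$$

This completes the proof of Theorem B, and hence of Theorem A.

## 6. Primitive groups

*Proof of Corollary C.* We use the O'Nan–Scott reduction in [BF, Section 2.3]. If $N$ is regular, then $\delta(N)\geqslant1/2$. For groups of diagonal type, it is shown there that $\delta(N)\geqslant2/3$. If $N$ is simple, then Theorem A applies.

In the remaining case, $N=S^b$ acts on $\Gamma^b$, where $S$ is the socle of a primitive group on $\Gamma$ of almost simple or diagonal type. An element of $N$ is a derangement whenever its first coordinate is. So $\delta(N)\geqslant\delta(S)\geqslant89/325$. ∎
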